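\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Infinite chains of closed subideals of $\mathcal L(X)$]
{A short construction of infinite chains of closed subideals of $\mathcal L(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed $n$-subideal of the algebra $\mathcal L(X)$ of bounded operators on a
Banach space $X$ is a subalgebra reached from $\mathcal L(X)$ by passing $n$
times to a closed ideal. For certain direct sums $X$ of $\ell^p$-spaces, Tylli
and Wirzenius found an infinite chain $(\mathcal M_n)$, descending from the
strictly singular operators, in which $\mathcal M_n$ needs exactly $n+1$ such
steps. We prove their theorem by one short induction, which uses only textbook
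facts about operators between two $\ell^p$-spaces. The argument extends to every
Banach space that contains complemented copies of $\ell^p$ for infinitely many
values of $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\mathcal M$ be a closed subalgebra of a real or complex Banach algebra
$\mathcal A$, and let $n\in\mathbb N$. One calls $\mathcal M$ a closed
$n$-\textit{subideal} of $\mathcal A$ if there are closed subalgebras
\begin{equation}\label{def}
\mathcal M=\mathcal J_n\subset\mathcal J_{n-1}\subset\cdots\subset\mathcal J_0=\mathcal A,
\end{equation}
each of which is a two-sided ideal of its neighbour on the right. As in
\cite{TW25}, the set of all such $\mathcal M$ is denoted by
$\mathcal{SI}_n(\mathcal A)$. These sets increase with $n$, and
$\mathcal{SI}_1(\mathcal A)$ consists of the closed ideals. This note concerns
the algebra $\mathcal A=\mathcal L(X)$ of bounded operators on a Banach space $X$.

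Ideals of ideals of $\mathcal L(\ell^2)$, not assumed to be closed, were studied
by Fong and Radjavi \cite{FR83} and by Patnaik and Weiss \cite{PW13}. Longer
chains occur for Banach algebras in work of Shulman and Turovskii \cite{ST14},
and for rings in the theory of accessible subrings, see e.g.\ \cite{AS13}. The
closed subideals of $\mathcal L(X)$ have been investigated by Tylli and Wirzenius
\cite{TW24}, \cite{TW25}. In answer to a question of Laustsen, they showed in
\cite[Theorem 4.8]{TW25} that a single infinite chain in $\mathcal L(X)$ can meet
all the differences
$\mathcal{SI}_{n+1}(\mathcal L(X))\setminus\mathcal{SI}_n(\mathcal L(X))$. Their
spaces are the sums $X=(\bigoplus_j\ell^{p_j})_E$, where $(p_j)$ increases
strictly and $E$ is $c_0$ or $\ell^r$ with $r\ge\sup_jp_j$.

The chain in \cite{TW25} is built from the powers of the ideal of strictly
singular operators and an auxiliary algebra. The auxiliary algebra is controlled
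through a compatible system of $2\times2$ matrix representations on the partial
sums of $X$. The powers are controlled through Laustsen's theorem \cite{L01} on
products of infinite operator matrices, followed by an iterated approximation and
a pigeonhole argument. A further preprint of Tylli and Wirzenius on higher
subideals is announced in the lecture \cite{W26}, which presents two examples of
decreasing chains. We have not seen that preprint, and our comparisons refer to
\cite{TW25}.

In Section \ref{chain} we prove \cite[Theorem 4.8]{TW25} with a different chain,
for which none of the above steps is needed (Theorem \ref{main}). We fix one
sequence of operators, and let $\mathcal M_n$ be the closed ideal that it
generates in $\mathcal M_{n-1}$. The ideal properties then hold by definition.
What remains is a compactness statement, and the main point is to formulate it
for \emph{all} operators $X\to\ell^{p_k}$ instead of just the coordinate
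projections. In this form it follows at once by induction, and no product has to
be expanded as a matrix. The outer norm plays no role, so the condition on $r$
disappears. In Section \ref{conclude} we also dispense with the direct sum
structure (Theorem \ref{compl}).

Three ideas are retained from \cite[Section 4]{TW25}: composing inclusion maps
between $\ell^p$-spaces, using $\ell^p\approx\ell^p\oplus\ell^p$, and testing an
alleged $n$-subideal on a product of $n$ of its elements with one outside
operator. Generating ideals successively is a standard device, analogous to the
normal closure series of a subgroup. It serves another purpose in the proof of
\cite[Proposition 5.3]{TW25}. No result of \cite{TW25} is used in our proofs.

Our Banach space terminology follows \cite{LT77}. The compact and the strictly
singular operators are denoted by $\mathcal K$ and $\mathcal S$, and both classes
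are norm-closed operator ideals, see \cite[Section 2.c]{LT77}. (An operator is
strictly singular if it is not bounded below on any infinite-dimensional
subspace.) We write $\approx$ for linear isomorphism and put
$\mathbb N_0=\mathbb N\cup\{0\}$.

\section{An infinite chain of closed $n$-subideals of $\mathcal L(X)$}\label{chain}

The construction in this section relies on three classical facts, all of which
are also used in \cite{TW25}. If $1\le p<q<\infty$, then
\begin{align}
\mathcal L(\ell^p,\ell^q)&=\mathcal S(\ell^p,\ell^q),\label{ss}\\
\mathcal L(\ell^q,\ell^p)&=\mathcal K(\ell^q,\ell^p),\label{pitt}\\
\mathcal S(\ell^p)&=\mathcal K(\ell^p).\label{sk}
\end{align}
Here \eqref{pitt} is Pitt's theorem \cite[Proposition 2.c.3]{LT77}. For the other
two, see \cite[pp.~75--76]{LT77}.

Fix exponents $1\le p_1<p_2<\cdots<\infty$, let $E$ be $c_0$ or any $\ell^r$ with
$1\le r<\infty$, and consider
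\begin{equation}\label{space}
X=\Big(\bigoplus_{j=1}^\infty\ell^{p_j}\Big)_E.
\end{equation}

\begin{theorem}\label{main}
For the space $X$ in \eqref{space}, the algebra $\mathcal L(X)$ contains closed
subalgebras
\[
\mathcal S(X)=\mathcal M_0\varsupsetneq\mathcal M_1\varsupsetneq\mathcal M_2\varsupsetneq\cdots
\]
such that, for every $n\in\mathbb N$, the algebra $\mathcal M_n$ is an ideal of
$\mathcal M_{n-1}$ and
\[
\mathcal M_n\in\mathcal{SI}_{n+1}(\mathcal L(X))\setminus\mathcal{SI}_n(\mathcal L(X)).
\]
\end{theorem}

\begin{proof}
The even and the odd coordinates split the first summand of $X$ into two copies
of $\ell^{p_1}$. Number them $0$ and $1$, and put $p_0=p_1$. The coordinate
embeddings $J_j:\ell^{p_j}\to X$ and projections $P_j:X\to\ell^{p_j}$ satisfy
\begin{equation}\label{coord}
P_jJ_j=I\quad(j\ge0),\qquad P_jJ_0=0\quad(j\ge1).
\end{equation}
Let $i_j:\ell^{p_j}\to\ell^{p_{j+1}}$ be the inclusion map, so that $i_0$ is the
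identity, and set
\[
T_j=J_{j+1}i_jP_j\in\mathcal L(X),\qquad j\in\mathbb N_0.
\]
By \eqref{ss} the operators $T_1,T_2,\ldots$ belong to
$\mathcal M_0:=\mathcal S(X)$. For $n\ge1$ define $\mathcal M_n$ recursively as
the closed ideal of $\mathcal M_{n-1}$ which they generate, that is,
\begin{equation}\label{gen}
\mathcal M_n=\overline{\operatorname{span}}\,
\big\{UT_jV:\ j\ge1,\ \ U,V\in\mathcal M_{n-1}\cup\{I_X\}\big\}.
\end{equation}
Note that $T_0$ is not one of the generators. Since $\mathcal M_0$ is a closed
ideal of $\mathcal L(X)$, we have $\mathcal M_n\in\mathcal{SI}_{n+1}(\mathcal L(X))$
for all $n\in\mathbb N_0$.

\smallskip

\textit{Claim}. \textit{Let $n\in\mathbb N_0$ and $1\le k\le n+1$. Then $CTJ_0$ is
compact for every $T\in\mathcal M_n$ and every $C\in\mathcal L(X,\ell^{p_k})$.}

\smallskip

For $n=0$ the operator $CTJ_0$ lies in $\mathcal S(\ell^{p_1})$, so it is compact
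by \eqref{sk}. Let $n\ge1$ and assume the Claim for $n-1$. By linearity and
continuity we may take $T=UT_jV$ as in \eqref{gen}, and then
\[
CTJ_0=(CUJ_{j+1})\,i_j\,(P_jVJ_0).
\]
If $j>n$, then $p_{j+1}>p_k$, and the first factor
$CUJ_{j+1}:\ell^{p_{j+1}}\to\ell^{p_k}$ is compact by \eqref{pitt}. If $j\le n$,
then the last factor $P_jVJ_0$ is compact: for $V=I_X$ it vanishes by
\eqref{coord}, and for $V\in\mathcal M_{n-1}$ the induction hypothesis applies
with $P_j$ in place of $C$. This proves the Claim.

\smallskip

Suppose now that $n\ge1$ and that $\mathcal M=\mathcal M_n$ admits a chain
\eqref{def} with $\mathcal J_0=\mathcal L(X)$. We have $T_0\in\mathcal J_0$, and
$T_k\in\mathcal M_n\subset\mathcal J_k$ for $1\le k\le n$. As $\mathcal J_k$ is an
ideal of $\mathcal J_{k-1}$, we obtain in turn
\[
T_1T_0\in\mathcal J_1,\quad T_2T_1T_0\in\mathcal J_2,\quad\ldots,\quad
T_n\cdots T_1T_0\in\mathcal J_n=\mathcal M_n.
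\]
Hence the Claim, with $C=P_{n+1}$, shows that
\begin{equation}\label{witness}
P_{n+1}T_n\cdots T_1T_0J_0=i_n\cdots i_1i_0
\end{equation}
is compact. But this is the inclusion map $\ell^{p_1}\to\ell^{p_{n+1}}$, which is
not compact, since it preserves the unit vector basis. Thus
$\mathcal M_n\notin\mathcal{SI}_n(\mathcal L(X))$. Finally,
$\mathcal M_n\ne\mathcal M_{n-1}$ because
$\mathcal M_{n-1}\in\mathcal{SI}_n(\mathcal L(X))$.
\end{proof}

\begin{remark}
Like the algebras in \cite{TW25}, each $\mathcal M_n$ contains $\mathcal K(X)$.
This follows from the usual rank-one argument (cf.\ \cite[Proposition 4.2]{TW25}).
If $y\in X$ and $y^*\in X^*$ satisfy $y^*(T_1y)=1$, then
\[
x^*\otimes x=(y^*\otimes x)\,T_1\,(x^*\otimes y),\qquad x\in X,\ x^*\in X^*.
\]
By \eqref{gen} and induction, $\mathcal M_n$ contains the finite-rank operators.
These are dense in $\mathcal K(X)$, as $X$ has a Schauder basis.
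\end{remark}

\section{Concluding remarks}\label{conclude}

The space $X$ enters the proof of Theorem \ref{main} only through the relations
\eqref{coord}, and no uniform bound on the norms of $J_j$ and $P_j$ is involved.
This leads to a more general statement.

\begin{theorem}\label{compl}
The conclusion of Theorem \ref{main} holds for every Banach space $X$ that has a
complemented subspace isomorphic to $\ell^p$ for infinitely many $p\in[1,\infty)$.
\end{theorem}

\begin{proof}
Choose a strictly monotone sequence $(p_j)_{j\ge1}$ of such exponents, and put
$p_0=p_1$. For $j\in\mathbb N_0$ there are bounded operators
$J_j:\ell^{p_j}\to X$ and $P_j:X\to\ell^{p_j}$ with $P_jJ_j=I$. Since
$\ell^{p_1}\approx\ell^{p_1}\oplus\ell^{p_1}$, we may arrange that $P_1J_0=0$. The
projection $Q=I_X-J_0P_0$ satisfies $QJ_0=0$, $P_0Q=0$ and
\[
I-P_jQJ_j=(P_jJ_0)(P_0J_j),\qquad j\ge1.
\]
The right-hand side vanishes for $j=1$, and for $j\ge2$ one of its two factors is
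compact by \eqref{pitt}. After replacing $P_j$ by $P_jQ$ and $J_j$ by $QJ_j$ for
$j\ge1$, we therefore have
\begin{equation}\label{coord2}
P_jJ_0=0,\qquad P_0J_j=0,\qquad I-P_jJ_j\in\mathcal K(\ell^{p_j})\qquad(j\ge1).
\end{equation}

If $(p_j)$ increases, then the proof of Theorem \ref{main} applies. The only
change is that \eqref{witness} holds up to a compact operator, which gives the
same contradiction.

If $(p_j)$ decreases, we reverse all products. Let
$i_j:\ell^{p_{j+1}}\to\ell^{p_j}$ be the inclusion map and put $T_j=J_ji_jP_{j+1}$
for $j\in\mathbb N_0$. Again $T_j\in\mathcal M_0:=\mathcal S(X)$ for $j\ge1$, and
we define $\mathcal M_n$ by \eqref{gen}. The Claim now says that $P_0TB$ is compact
whenever $T\in\mathcal M_n$, $B\in\mathcal L(\ell^{p_k},X)$ and $1\le k\le n+1$.
For $n=0$ this follows from \eqref{sk}. In the induction step we write
\[
P_0(UT_jV)B=(P_0UJ_j)\,i_j\,(P_{j+1}VB).
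\]
For $j>n$ the last factor is compact by \eqref{pitt}, since $p_k>p_{j+1}$. For
$j\le n$ the first factor vanishes by \eqref{coord2} if $U=I_X$, and is compact by
the induction hypothesis if $U\in\mathcal M_{n-1}$.

If $\mathcal M_n$ were an $n$-subideal, then as before it would contain
$T_0T_1\cdots T_n$, so $P_0T_0T_1\cdots T_nJ_{n+1}$ would be compact. This is
impossible, because by \eqref{coord2} the latter operator is a compact
perturbation of the inclusion map $\ell^{p_{n+1}}\to\ell^{p_1}$. Hence
$\mathcal M_n\in\mathcal{SI}_{n+1}(\mathcal L(X))\setminus\mathcal{SI}_n(\mathcal L(X))$
for all $n\in\mathbb N$, and in particular the chain decreases strictly.
\end{proof}

\end{document}
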